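\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor={black},citecolor={black},urlcolor={black}]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\theoremstyle{remark}
\newtheorem{remark}[thm]{REMARK}
\newtheorem{example}[thm]{EXAMPLE}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\MN}{\mathcal M_N(\C)}
\newcommand{\Dens}{\mathfrak S}
\newcommand{\cL}{\mathscr L}
\newcommand{\cR}{\mathscr R}
\newcommand{\tL}{\widetilde{\mathscr L}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
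\newcommand{\dd}{\,\mathrm d}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\EP}{EP}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Quantum Markov semigroups with few jump operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any quantum Markov semigroup on the $N\times N$ matrices is reproduced, on all initial states and to any fixed accuracy in trace norm, by a generator with $O(N\log^2N+N\sqrt{\log T})$ jump operators up to time $T$ (in units of the inverse jump rate), and by one with $O(N^{3/2})$ jump operators for all times. The same holds for the iterates of a quantum channel. With $O(N)$ jump operators, which is optimal, one can retain a non-degenerate invariant state and KMS self-adjointness exactly, and the entropy production up to a small relative error.
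\end{abstract}

\maketitle

\centerline{Keywords: quantum Markov semigroup, Kraus rank, detailed balance, entropy production.}

\centerline{Subject Classification Numbers: 81S22, 47D07, 81P47}

\section{Introduction}

\subsection{The setting and notation}

Fix $N\geq2$. We write $\MN$ for the complex $N\times N$ matrices, $\Dens$ for the density matrices, and $\Dens_+$ for the invertible ones. The operator, trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. If $\Phi$ is a linear map on $\MN$, then $\Phi^\dagger$ is its Hilbert-Schmidt adjoint, and $\Phi$ is called \emph{Hermitian} when it commutes with $A\mapsto A^*$. The letter $C$ stands for absolute constants.

The generators of quantum Markov semigroups (QMS) on $\MN$ are the maps
\begin{equation}\label{lind}
\cL(A)=G^*A+AG+\Psi(A)\ ,\qquad \Psi(A)=\sum_{j=1}^kV_j^*AV_j\ ,\qquad G+G^*=-\Psi(\one)\ ;
\end{equation}
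see \cite{GKS76,Lin76}. The Kraus operators $V_j$ of the completely positive (CP) map $\Psi$ are the \emph{jump operators}, and $\gamma:=\|\Psi(\one)\|$ is the \emph{jump rate} of the representation \eqref{lind}. We measure the distance between two Hermitian maps by
\begin{equation}\label{dist}
d(\Phi,\Phi'):=\max_{\rho\in\Dens}\|\Phi^\dagger(\rho)-\Phi'^\dagger(\rho)\|_1
=\max_{\rho\in\Dens}\ \max_{A=A^*,\ \|A\|\leq1}\big|\tr[\rho(\Phi(A)-\Phi'(A))]\big|\ .
\end{equation}

For a matrix $g\geq0$, put $\langle B,A\rangle_g:=\tr[B^*Ag]$ and $\|A\|_g^2:=\langle A,A\rangle_g$. Given $\sigma\in\Dens_+$ and a probability measure $m$ on $[0,1]$, we follow \cite{AC21} in writing $\cH_m$ for $\MN$ with the inner product
$$\langle B,A\rangle_m:=\int_0^1\tr[B^*\sigma^sA\sigma^{1-s}]\dd m(s)\ .$$
The measures $\delta_0$, $\delta_{1/2}$ and $\mathrm ds$ give the GNS, KMS and BKM inner products. The cone of QMS generators that are self-adjoint for the KMS inner product is denoted $QMS_{KMS}$. The \emph{Dirichlet forms} and the \emph{entropy production} of a Hermitian map $\cL$ are
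$$\cE_{\cL,m}(A):=-\Re\langle A,\cL A\rangle_m\ ,\qquad \EP_\cL(\rho):=-\tr[\cL^\dagger(\rho)(\log\rho-\log\sigma)]\ ,\quad\rho\in\Dens_+\ .$$

\subsection{The problems considered}

A generic QMS generator needs $N^2-1$ jump operators. Detailed balance does not change this. Building on \cite{FU07}, Amorim and Carlen \cite{AC21} showed that the extremal elements of $QMS_{KMS}$ have one jump operator each, so that a generic element of this cone is a sum of no fewer than $N^2-1$ of them.

The number of jump operators is the number of independent noises by which the environment drives the system. We ask how many of them are needed to account for the evolution itself, if a small error is allowed. Our main result is that far fewer suffice. It assumes nothing about detailed balance, invariant states or spectral gaps.

\begin{thm}\label{MainA}
Let $\cL$ be any QMS generator, written as in \eqref{lind}. Let $0<\e\leq1$ and $0<T\leq\infty$. There is a QMS generator $\tL$ with at most
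$$CN\left(\frac{\log^2N}{\e^2}+\sqrt{\min\{N,\log(2+\gamma T)\}}\right)$$
jump operators such that $d(e^{t\tL},e^{t\cL})\leq\e$ for all $0\leq t<T$. It has the same matrix $G$ as $\cL$, and its jump operators are real linear combinations of the $V_j$.
\end{thm}

For fixed $\e$, then, $N^{1+o(1)}$ jump operators suffice whenever $\gamma T\leq\exp(N^{o(1)})$, and $O(N^{3/2})$ suffice for all times. There is a counterpart in discrete time.

\begin{thm}\label{MainB}
Let $\Phi$ be a unital CP map on $\MN$, $0<\e\leq1$ and $1\leq T\leq\infty$. There is a unital CP map $\widetilde\Phi$ with at most
$$CN\left(\frac{\log^2N}{\e^2}+\sqrt{\min\{N,\log(2+T)\}}\right)$$
Kraus operators such that $d(\widetilde\Phi^n,\Phi^n)\leq\e$ for all integers $0\leq n<T$.

If $\Phi^\dagger(\sigma)=\sigma$ for some $\sigma\in\Dens_+$, this can be achieved for $T=\infty$ with at most $CN\e^{-2}\log^2\|\sigma^{-1}\|$ Kraus operators and with $\widetilde\Phi^\dagger(\sigma)=\sigma$.
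\end{thm}

When a generator has a non-degenerate invariant state, much more can be preserved.

\begin{thm}\label{MainC}
Let $\cL$ be a QMS generator with $\cL^\dagger(\sigma)=0$, $\sigma\in\Dens_+$, and let $0<\e\leq\frac12$. There is a QMS generator $\tL$ with at most $CN/\e^2$ jump operators such that $\tL^\dagger(\sigma)=0$ and:

\smallskip
\noindent{\it (1)} $d(e^{t\tL},e^{t\cL})\leq20\,\e\log\|\sigma^{-1}\|$ for all $t\geq0$.

\smallskip
\noindent{\it (2)} For all $m$, all $t\geq0$ and all $A$,
$$\|e^{t\tL}A-e^{t\cL}A\|_m\leq2\e\|A\|_m\qquad\text{and}\qquad|\cE_{\tL,m}(A)-\cE_{\cL,m}(A)|\leq\e\,\cE_{\cL,m}(A)\ .$$

\noindent{\it (3)} For all $\rho\in\Dens_+$,
\begin{equation}\label{epcomp}
(1-\e)\EP_\cL(\rho)\leq\EP_{\tL}(\rho)\leq(1+\e)\EP_\cL(\rho)\ .
\end{equation}

\noindent{\it (4)} If $\cL\in QMS_{KMS}$, then $\tL$ is a sum of at most $CN/\e^2$ extremal elements of $QMS_{KMS}$.
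\end{thm}

In particular, the logarithmic Sobolev and modified logarithmic Sobolev constants change by a factor between $1-\e$ and $1+\e$. In the KMS case so does every eigenvalue, by the min-max principle. For trace preserving semigroups we may take $\sigma=N^{-1}\one$, and {\it (1)} gives accuracy $\e$ at all times with $O(N\e^{-2}\log^2N)$ jump operators. The analog of {\it (4)} for the GNS inner product is false; see Remark~\ref{gnsrem}.

The distance \eqref{dist} involves no reference system. To allow one of dimension $r$, apply Theorem~\ref{MainA} to $\cL\otimes I_r$, where $I_r$ is the identity on $\mathcal M_r(\C)$. By the last sentence of that theorem the approximant has the form $\tL\otimes I_r$, and $N$ is replaced by $rN$ in the bound. The next theorem shows that this factor $rN$ is necessary, and that Theorem~\ref{MainC} is sharp in both $N$ and $\e$.

\begin{thm}\label{Lower}
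Let $\cL(A)=N^{-1}\tr[A]\one-A$ and $\sigma=N^{-1}\one$. Let $\tL$ be any QMS generator with $k$ jump operators, and let $0<\e\leq\frac12$.

\smallskip
\noindent{\it (1)} If $1\leq r\leq N$ and $d(e^{t\tL}\otimes I_r,e^{t\cL}\otimes I_r)\leq\e$ for $0\leq t\leq\frac14$, then $k\geq(1-12\e)rN-1$.

\smallskip
\noindent{\it (2)} If \eqref{epcomp} holds, then $k\geq\min\{n^2/4,\,n/(64\e^2)\}$, where $n=\lfloor N/2\rfloor$.
\end{thm}

We do not know whether the factor $\log^2N$ in Theorem~\ref{MainA} is needed, nor whether $N^{3/2}$ can be replaced by a nearly linear bound when $T=\infty$. Our proofs give existence only, with large constants, and they do not preserve spatial locality of the jump operators.

The closest earlier work concerns a \emph{single} application of a channel. Extending results on the completely randomizing channel \cite{HLSW04,Aub09}, Lancien and Winter \cite{LW24} proved that every channel is within distance $\e$ of one with $O(N\e^{-2}\log(N/\e))$ Kraus operators. Adding the errors over $n$ steps costs a factor $n^2$, so this says nothing once $n\geq\sqrt N$. The accumulation is real, even when the error in one step is small in a very strong sense.

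\begin{example}\label{drift}
Let $N=2$, $Z={\rm diag}(1,-1)$, and
$$\Phi(A)=(1-p)A+pZAZ\ ,\qquad\Theta(A)=i\e\sqrt{p(1-p)}\,[A,Z]\ .$$
Then $\Theta(\one)=\Theta^\dagger(\one)=0$, and both maps $\e\Phi\pm\Theta$ are CP. But $\Phi$ multiplies the off-diagonal entries by $1-2p$, while $\Phi+\Theta$ multiplies them by $1-2p\pm2i\e\sqrt{p(1-p)}$. Thus $\sup_nd((\Phi+\Theta)^n,\Phi^n)\to2$ as $p\to0$, for every $0<\e\leq1$.
\end{example}

Here $\Theta$ acts as a Hamiltonian on observables that relax slowly. A general map has such observables on many time scales. Condition {\it (iii)} of the following definition rules out this effect on all scales at once. For $\Psi$ as in \eqref{lind} and $g\geq0$, define
\begin{equation}\label{Qdef}
Q_{\Psi,g}(X,Y):=\sum_{j=1}^k\|XV_j-V_jY\|_g^2\ .
\end{equation}
By Lemma~\ref{ident}, this does not depend on the choice of Kraus operators.

\begin{defi}\label{appdef}
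A CP map $\Psi+\Theta$ is an \emph{$\e$-approximation of $\Psi$ relative to $g$} in case

\smallskip
\noindent{\it (i)} $\Theta(\one)=0$ and $\Theta^\dagger(g)=0$;

\smallskip
\noindent{\it (ii)} $\e\Psi+\Theta$ and $\e\Psi-\Theta$ are positive maps;

\smallskip
\noindent{\it (iii)} $2|\langle Y,\Theta(X)\rangle_g|\leq\e\,Q_{\Psi,g}(X,Y)$ for all $X,Y\in\MN$.
\end{defi}

Theorems~\ref{MainA}, \ref{MainB} and \ref{MainC} all rest on the following one.

\begin{thm}\label{Core}
Let $\Psi$ be a CP map on $\MN$ with Kraus operators $V_j$. Let $g_1,\dots,g_L\geq0$, $L\geq1$, and let $0<\e\leq1$. There is a CP map with at most $CN(\e^{-2}+\sqrt L)$ Kraus operators, all in the real span of the $V_j$, that is an $\e$-approximation of $\Psi$ relative to every non-negative linear combination of $g_1,\dots,g_L$.
\end{thm}

Condition {\it (iii)} is a non-commutative form of the \emph{singular value approximation} of directed graphs introduced in \cite{APPSV23}, which refines the spectral approximation of \cite{ST11,BSS12,CKP17}. We use the scheme of repeated partial coloring under linear constraints that was developed for graphs in \cite{RR20,LWZ24}. Here, however, the colorings are symmetric matrices, as in the rank reduction of \cite{Bar95,Pat98}. This leaves room for about $k^2$ constraints when there are $k$ Kraus operators. Condition {\it (ii)} on its own follows from dimension reduction for algebraic varieties \cite{ZK23}. The main new point is Lemma~\ref{step}: after a reweighting of the Kraus operators, only $O(N)$ modes are slow, and {\it (iii)} is obtained by imposing $O(N^2)$ linear constraints for each $g$.

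Section~2 shows that an $\e$-approximation lies on a disc of well behaved complex perturbations, and Section~3 proves Theorem~\ref{Core}. In Section~4 we take $g=\sigma$ and prove Theorem~\ref{MainC}. In Section~5 we show that $O(N)$ matrices $g$ control all time scales of an arbitrary generator, and deduce Theorems~\ref{MainA} and \ref{MainB}. The lower bounds are in Section~6. Two known facts about functions of one variable are proved in an appendix.

\section{Background material}

\begin{lm}\label{ident}
With $\cL$ and $\Psi$ as in \eqref{lind} and $g\geq0$,
\begin{align}
Q_{\Psi,g}(X,Y)&=\tr[X^*X\Psi^\dagger(g)]+\langle Y,\Psi(\one)Y\rangle_g-2\Re\langle Y,\Psi(X)\rangle_g\ ,\label{Q1}\\
Q_{\Psi,g}(A,A)&=\tr[A^*A\,\cL^\dagger(g)]-2\Re\langle A,\cL A\rangle_g\ .\label{Q2}
\end{align}
\end{lm}

\begin{proof}
Expanding the squares in \eqref{Qdef} gives \eqref{Q1}. Since $G+G^*=-\Psi(\one)$,
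$$\cL(A^*A)-A^*\cL(A)-\cL(A^*)A=\sum_j[A,V_j]^*[A,V_j]\ .$$
Multiplying by $g$ and taking the trace gives \eqref{Q2}.
\end{proof}

Given an $\e$-approximation $\Psi+\Theta$ of $\Psi$, define for $z\in\C$
\begin{equation}\label{family}
\Psi_z:=\Psi+\frac z\e\,\Theta\qquad\text{and}\qquad\cL_z:=\cL+\frac z\e\,\Theta\ .
\end{equation}
Since $\Theta(\one)=0$, the map $\cL_\e=\cL+\Theta$ is a QMS generator with the same $G$ as $\cL$. Its jump operators are the Kraus operators of $\Psi+\Theta$.

\begin{lm}\label{disc}
Let $\Psi+\Theta$ be an $\e$-approximation of $\Psi$ relative to $g$.

\smallskip
\noindent{\it (1)} For $-1\leq z\leq1$ and $t\geq0$, the map $\Psi_z$ is positive, and $e^{t\cL_z}$ is positive and unital.

\smallskip
\noindent{\it (2)} For complex $|z|\leq1$ and all $A$,
\begin{equation}\label{diss}
2\Re\langle A,\cL_zA\rangle_g\leq\tr[A^*A\,\cL^\dagger(g)]\ .
\end{equation}
If $\Psi$ is unital, then also
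\begin{equation}\label{contr}
\|\Psi_z(A)\|_g^2\leq\tr[A^*A\,\Psi^\dagger(g)]\ .
\end{equation}
\end{lm}

\begin{proof}
For real $|z|\leq1$, $\Psi_z$ is positive by {\it (ii)}. The map $A\mapsto G^*A+AG$ generates a CP semigroup, so $e^{t\cL_z}$ is positive by the Trotter product formula. It is unital because $\cL_z\one=0$.

By {\it (iii)}, for $|z|\leq1$,
$$2\Re\Big\langle Y,\frac z\e\Theta(X)\Big\rangle_g\leq Q_{\Psi,g}(X,Y)\ .$$
Taking $X=Y=A$ and using \eqref{Q2} gives \eqref{diss}. If $\Psi$ is unital, \eqref{Q1} turns the same inequality into
$$2\Re\langle Y,\Psi_z(X)\rangle_g-\|Y\|_g^2\leq\tr[X^*X\Psi^\dagger(g)]\ .$$
Taking $X=A$ and $Y=\Psi_z(A)$ gives \eqref{contr}.
\end{proof}

The next lemma is a special case of \cite[Theorem 3.1]{Wir26}.

\begin{lm}\label{interp}
Let $\sigma\in\Dens_+$. A Hermitian map $\Phi$ that is a contraction for $\|\cdot\|_\sigma$ is a contraction on every $\cH_m$.
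\end{lm}

\begin{proof}
The modular operator $\Delta A=\sigma A\sigma^{-1}$ is positive for $\langle\cdot,\cdot\rangle_\sigma$, and $\|A\|_{\delta_s}=\|\Delta^{s/2}A\|_\sigma$. Since $\|A\|_{\delta_1}=\|A^*\|_\sigma$ and $\Phi$ is Hermitian, $\Delta^{1/2}\Phi\Delta^{-1/2}$ is a contraction for $\|\cdot\|_\sigma$. By the Three Lines Theorem, so is $\Delta^{s/2}\Phi\Delta^{-s/2}$ for $0\leq s\leq1$. Thus $\|\Phi(A)\|^2_{\delta_s}\leq\|A\|^2_{\delta_s}$, and we integrate against $m$.
\end{proof}

\section{Approximation of completely positive maps}

Let $\Sym_k$ be the space of real symmetric $k\times k$ matrices with the inner product $\tr[SS']$, and let $\Gamma$ be a standard Gaussian vector in this space. Given $V_1,\dots,V_k$ and $S\in\Sym_k$, define the Hermitian map
$$\Theta_S(A):=\sum_{i,j=1}^kS_{i,j}V_i^*AV_j\ .$$
If $S\geq-\one$, diagonalizing $\one+S$ shows that $\Psi+\Theta_S$ is CP, with $\rank(\one+S)$ Kraus operators in the real span of the $V_j$. We therefore look for $S$ having many eigenvalues equal to $-1$.

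\subsection{Two Gaussian lemmas}

The first lemma is a partial coloring lemma for matrices.

\begin{lm}\label{color}
Let $\nu$ be a seminorm on $\Sym_k$ with $\Ex\,\nu(\Gamma)\leq w$, where $w>0$. Let $E\subset\Sym_k$ be a subspace of codimension at most $k^2/16$. There is $S\in E$ such that
$$-\one\leq S\leq\one\ ,\qquad\rank(\one+S)\leq\tfrac34k\qquad\text{and}\qquad\nu(S)\leq6w/\sqrt k\ .$$
\end{lm}

\begin{proof}
Put $t=\sqrt{8/k}$, $\lambda=8w/(tk^2)$ and $F(S)=\Ex\,\nu(S+t\Gamma)$. The function $F$ is smooth and convex. We have $F(0)\leq tw$, and $F\geq\nu$ by Jensen's inequality. The derivative of $\nu$ in a direction $H$ is at most $\nu(H)$. Hence Gaussian integration by parts bounds the trace of the Hessian of $F$:
\begin{equation}\label{lap}
\tr[\nabla^2F(S)]=t^{-1}\Ex\langle\nabla\nu(S+t\Gamma),\Gamma\rangle\leq w/t\ .
\end{equation}

Let $S$ minimize $F(S)-\lambda\tr[S^2]$ over $\{S\in E:-\one\leq S\leq\one\}$. Comparison with $0$ gives
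$$\nu(S)\leq F(S)\leq tw+\lambda k\leq6w/\sqrt k\ .$$
Let $U\subset\R^k$ be the spectral subspace of $S$ for the open interval $(-1,1)$, and suppose that $\dim U>k/2$. The elements $H\in E$ supported on $U$ then form a space of dimension greater than $k^2/8-k^2/16$. For each such $H$, the matrices $S\pm uH$ are admissible for small $u$, so that $\nabla^2F(S)[H,H]\geq2\lambda\tr[H^2]$. The Hessian is positive semidefinite, so its trace exceeds $2\lambda k^2/16=w/t$. This contradicts \eqref{lap}.

Hence at least $k/2$ eigenvalues of $S$ are $\pm1$. Replacing $S$ by $-S$ if necessary, at least $k/4$ of them are $-1$.
\end{proof}

Given $W_1,\dots,W_k\in\MN$, put $\xi(Z):=(\tr[W_jZ])_{j=1}^k\in\C^k$. Let $\nu_W(S)$ be the least non-negative constant such that
\begin{equation}\label{nudef}
|\langle\xi(Z),S\xi(Z)\rangle|\leq\nu_W(S)\,|\xi(Z)|^2\qquad\text{whenever }\rank Z\leq2\ .
\end{equation}
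This is a seminorm on $\Sym_k$. Bounds of the following type are known for general polynomial images \cite{ZK23,ZK25}. Our proof uses the method of high tensor powers from \cite{Bar02}.

\begin{lm}\label{width}
For all $W_1,\dots,W_k$, we have $\Ex\,\nu_W(\Gamma)\leq23\sqrt N$.
\end{lm}

\begin{proof}
Write $Z=|a\rangle\langle b|+|a'\rangle\langle b'|$ and $\xi=\xi(Z)$. Then $\langle\xi,S\xi\rangle=\tr[SM]$, where $M_{i,j}=\Re(\overline{\xi_i}\xi_j)$ and $\|M\|_2\leq|\xi|^2$. The entries of $M$ are homogeneous polynomials of degree $4$ in the $p:=8N$ real coordinates of $a,b,a',b'$. As $Z$ varies, the tensors $M^{\otimes p}$ therefore span a complex space of dimension at most $\binom{5p-1}{4p}\leq32^p$. Let $\Pi$ be the orthogonal projection onto this space.

Let $\Gamma'$ be an independent copy of $\Gamma$, and let $\zeta=(\Gamma+i\Gamma')/\sqrt2$. Then
$$|\tr[\Gamma M]|^{2p}\leq2^p|\langle M^{\otimes p},\zeta^{\otimes p}\rangle|^2\leq2^p|\xi|^{4p}\,\|\Pi\zeta^{\otimes p}\|^2\ .$$
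Since $\zeta$ is a standard complex Gaussian vector, $\Ex\pr{\zeta^{\otimes p}}$ is $p!$ times the projection onto the symmetric tensors. Thus $\Ex\,\nu_W(\Gamma)^{2p}\leq2^p\,p!\,32^p\leq(64p)^p$, and $\Ex\,\nu_W(\Gamma)\leq8\sqrt{8N}$.
\end{proof}

\subsection{Reweighting the Kraus operators}

We next show that after damping at most $N$ directions in $\R^k$, no single direction carries a large part of $\sum_jV_j^*V_j$. This is a matrix version of the reweighting of leverage scores in \cite{CLM15}.

\begin{lm}\label{flat}
Let $V_1,\dots,V_k\in\MN$ and $\theta>0$. There is $R\in\Sym_k$ with $0<R\leq\one$ and $\rank(\one-R)\leq N$ such that, if
$$W_i:=\sum_{j=1}^k(R^{1/2})_{i,j}V_j\ ,\qquad D:=\theta\one+\sum_{j=1}^kW_j^*W_j\ ,\qquad K_{i,j}:=\tr[W_iD^{-1}W_j^*]\ ,$$
then $0\leq K\leq2\cdot\one$.
\end{lm}

\begin{proof}
On $\{R\in\Sym_k:0<R\leq\one\}$ consider
$$f(R)=\log\det\Big(\theta\one+\sum_{i,j}R_{i,j}V_i^*V_j\Big)-\log\det R\ .$$
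Since $f(R)\geq N\log\theta-\log\det R$, there is a minimizer $R$. The corresponding $K$ is a Gram matrix, and $\tr[K]=\tr[D^{-1}(D-\theta\one)]\leq N$. Let $K^{\rm re}=\frac12(K+\overline K)$ be its entrywise real part. For $H\in\Sym_k$,
$$\frac{\rm d}{{\rm d}u}f\big(R^{1/2}(\one+uH)R^{1/2}\big)\Big|_{u=0}=\tr[H(K^{\rm re}-\one)]\ .$$
Every $H\leq0$ gives an admissible variation for small $u>0$. Hence $K^{\rm re}\leq\one$, and $K\leq K+\overline K\leq2\cdot\one$. The projection $H$ onto the range of $\one-R$ also gives an admissible variation. Hence $\rank(\one-R)=\tr[H]\leq\tr[HK^{\rm re}]\leq N$.
\end{proof}

\subsection{Removing a quarter of the Kraus operators}

\begin{lm}\label{step}
Let $\Psi$ have Kraus operators $V_1,\dots,V_k$, and let $g_1,\dots,g_L\geq0$. Suppose that $k\geq65N\sqrt L$, and put $\delta:=552\sqrt{N/k}$. There is $S\in\Sym_k$ with $-\one\leq S\leq\one$ and $\rank(\one+S)\leq\frac34k$ such that $\Psi+\Theta_S$ is a $\delta$-approximation of $\Psi$ relative to each $g_\ell$.
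\end{lm}

\begin{proof}
Fix $\theta>0$, and let $R$, $W_j$, $D$ and $K$ be as in Lemma~\ref{flat}. Since $R\leq\one$, any linear map $\Lambda$ from $\MN$ to a Hilbert space satisfies
\begin{equation}\label{WleV}
\sum_{j=1}^k\|\Lambda(W_j)\|^2\leq\sum_{j=1}^k\|\Lambda(V_j)\|^2\ .
\end{equation}

\smallskip
\noindent{\it Step 1: two subspaces.} Let $g$ be one of the $g_\ell$. Put $W_0=\sqrt\theta\,\one$, $U_0=0$, and $U_j=W_jg^{1/2}$ for $1\leq j\leq k$. In the Hilbert space of tuples $v=(v_0,\dots,v_k)$ of $N\times N$ matrices, with $\|v\|^2=\sum_j\|v_j\|_2^2$, consider the subspaces
$$\cX:=\{(XU_j)_{j=0}^k\ :\ X\in\MN\}\ ,\qquad\cY:=\{(W_jB)_{j=0}^k\ :\ B\in\MN\}\ .$$
Let $D'$ be the Moore-Penrose inverse of $\sum_jU_jU_j^*$. The orthogonal projections onto $\cX$ and $\cY$ are
$$(P_\cX v)_j=\sum_{i=0}^kv_iU_i^*D'U_j\ ,\qquad(P_\cY v)_i=\sum_{j=0}^kW_iD^{-1}W_j^*v_j\ .$$
The map $A\mapsto B_1AB_2$ has trace $\tr[B_1]\tr[B_2]$. Since $U_0=0$, it follows that
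$$\tr[P_\cY P_\cX]=\sum_{i,j=1}^kK_{i,j}K'_{j,i}\ ,\qquad\text{where}\quad K'_{j,i}:=\tr[U_i^*D'U_j]\ .$$
The matrix $K'$ is positive semidefinite with trace at most $N$. By Lemma~\ref{flat},
\begin{equation}\label{angles}
\tr[P_\cY P_\cX]\leq2N\ .
\end{equation}

The left side of \eqref{angles} is the sum of the squared singular values of $P_\cY:\cX\to\cY$. Let $\cX_0\subset\cX$ and $\cY_0\subset\cY$ be spanned by the singular vectors with singular value greater than $\frac12$. Then
$$\dim\cX_0=\dim\cY_0\leq8N\ .$$
These are the slow modes. Let $\cX_1$ and $\cY_1$ be their orthogonal complements in $\cX$ and $\cY$. Then $\cX_0+\cY_0$ is orthogonal to $\cX_1+\cY_1$, and $|\langle y_1,x_1\rangle|\leq\frac12\|x_1\|\|y_1\|$ for $x_1\in\cX_1$ and $y_1\in\cY_1$. The last inequality gives $\|x_1-y_1\|\geq\frac12(\|x_1\|+\|y_1\|)$. Therefore, if $x=x_0+x_1\in\cX$ and $y=y_0+y_1\in\cY$ are decomposed along these subspaces,
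\begin{equation}\label{split}
\|x_0-y_0\|\leq\|x-y\|\qquad\text{and}\qquad\|x_1\|+\|y_1\|\leq2\|x-y\|\ .
\end{equation}

\smallskip
\noindent{\it Step 2: the choice of $S$.} Let $S\in\Sym_k$ act on tuples by $(Sv)_0=0$ and $(Sv)_i=\sum_{j=1}^kS_{i,j}v_j$ for $i\geq1$. This action is self-adjoint. Let $E$ consist of those $S$ for which
$$S(\one-R)=0\ ,\qquad\Theta_S(\one)=0\ ,$$
and, for each $g\in\{g_1,\dots,g_L\}$ and its associated subspaces,
$$\Theta_S^\dagger(g)=0\ ,\qquad\langle y_0,Sx_0\rangle=0\quad\text{for all }x_0\in\cX_0,\ y_0\in\cY_0\ .$$
Since $k\geq65N\sqrt L$, the number of real linear conditions is at most
$$Nk+N^2+L\big(N^2+2(8N)^2\big)\leq Nk+130LN^2\leq k^2/16\ .$$
Lemmas~\ref{color} and \ref{width} give $S\in E$ with $-\one\leq S\leq\one$, $\rank(\one+S)\leq\frac34k$ and
$$\nu:=\nu_W(S)\leq138\sqrt{N/k}=\delta/4\ .$$
Condition {\it (i)} holds by construction. Moreover $S=R^{1/2}SR^{1/2}$, so that
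\begin{equation}\label{ThetaW}
\Theta_S(A)=\sum_{i,j=1}^kS_{i,j}W_i^*AW_j\ .
\end{equation}

\smallskip
\noindent{\it Step 3: condition (ii).} Let $\varphi,\psi\in\C^N$, and apply \eqref{nudef} to $Z=|\varphi\rangle\langle\psi|$. By \eqref{ThetaW} and \eqref{WleV},
$$|\langle\varphi,\Theta_S(\pr\psi)\varphi\rangle|\leq\nu\sum_{j=1}^k|\langle\psi,W_j\varphi\rangle|^2\leq\nu\,\langle\varphi,\Psi(\pr\psi)\varphi\rangle\ .$$
Hence the maps $\delta\Psi\pm\Theta_S$ are positive.

\smallskip
\noindent{\it Step 4: condition (iii).} Let $v\in\cX+\cY$, so that $v_j=XW_jg^{1/2}+W_jB$ for $j\geq1$. The $(a,b)$ entry of $v_j$ is $\tr[W_jZ]$, where
$$Z=g^{1/2}|e_b\rangle\langle e_a|X+B|e_b\rangle\langle e_a|$$
has rank at most $2$. Summing \eqref{nudef} over $a$ and $b$ gives $|\langle v,Sv\rangle|\leq\nu\|v\|^2$. Since $S$ is self-adjoint,
\begin{equation}\label{bil}
|\langle v',Sv\rangle|\leq\nu\|v'\|\|v\|\qquad\text{for all }v,v'\in\cX+\cY\ .
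\end{equation}
Next, by \eqref{ThetaW} and {\it (i)},
\begin{align*}
\langle(X'U_j)_j,S(XU_j)_j\rangle&=\tr[X'^*X\,\Theta_S^\dagger(g)]=0\ ,\\
\langle(W_jB')_j,S(W_jB)_j\rangle&=\tr[B'^*\Theta_S(\one)B]=0\ .
\end{align*}
The form $\langle\cdot,S\,\cdot\rangle$ thus vanishes on $\cX\times\cX$, on $\cY\times\cY$, and on $\cY_0\times\cX_0$. Consequently, for $x\in\cX$ and $y\in\cY$,
$$\langle y,Sx\rangle=\langle y_1,Sx\rangle+\langle y_0,Sx_1\rangle=\langle y_1,S(x-y)\rangle+\langle y_0-x_0,Sx_1\rangle\ .$$
By \eqref{bil} and \eqref{split}, $|\langle y,Sx\rangle|\leq2\nu\|x-y\|^2$.

Now take $x=(XU_j)_j$ and $y=(W_jYg^{1/2})_j$. Then $\langle y,Sx\rangle=\langle Y,\Theta_S(X)\rangle_g$, and by \eqref{WleV}, $\|x-y\|^2\leq Q_{\Psi,g}(X,Y)+\theta\|Y\|_g^2$. We obtain
$$2|\langle Y,\Theta_S(X)\rangle_g|\leq\delta\big(Q_{\Psi,g}(X,Y)+\theta\|Y\|_g^2\big)\ .$$

Finally, let $\theta\to0$ along a sequence for which the matrices $S$ converge. The bounds on $S$ and on $\rank(\one+S)$ pass to the limit, as do {\it (i)} and {\it (ii)}. The last inequality becomes {\it (iii)}.
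\end{proof}

\begin{proof}[Proof of Theorem~\ref{Core}]
Let $k_*=\max\{10^8N\e^{-2},65N\sqrt L\}$. Start from $\Psi^{(0)}=\Psi$. As long as the number $k_i$ of Kraus operators of $\Psi^{(i)}$ exceeds $k_*$, apply Lemma~\ref{step}. This gives $\Psi^{(i+1)}=\Psi^{(i)}+\Theta^{(i)}$ with $k_{i+1}\leq\frac34k_i$ and error $\delta_i=552\sqrt{N/k_i}$. The process stops after $n\geq0$ steps, and
$$\sum_{i<n}\delta_i\leq\frac{552}{1-\sqrt3/2}\sqrt{N/k_*}\leq\frac\e2\ .$$
Put $\pi_i=\prod_{j<i}(1+\delta_j)$ and $\Theta=\sum_{i<n}\Theta^{(i)}$, and let $g$ be one of the $g_\ell$. By {\it (ii)} and induction, $\pi_i\Psi-\Psi^{(i)}$ is a positive map. By \eqref{Q1}, {\it (i)} and {\it (iii)},
$$Q_{\Psi^{(i+1)},g}(X,Y)=Q_{\Psi^{(i)},g}(X,Y)-2\Re\langle Y,\Theta^{(i)}(X)\rangle_g\leq(1+\delta_i)Q_{\Psi^{(i)},g}(X,Y)\ ,$$
so that $Q_{\Psi^{(i)},g}\leq\pi_iQ_{\Psi,g}$. Adding the conditions satisfied by the $\Theta^{(i)}$, we see that $\Theta$ satisfies {\it (i)}--{\it (iii)} with the constant
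$$\sum_{i<n}\delta_i\pi_i=\pi_n-1\leq e^{\e/2}-1\leq\e\ .$$
The matrices $g\geq0$ for which {\it (i)} and {\it (iii)} hold form a convex cone, which completes the proof.
\end{proof}

\section{Generators with a non-degenerate invariant state}

We use two results from the literature. The first is the description of $QMS_{KMS}$ in \cite[Section 4]{AC21}. Let $\mathfrak K$ be the real vector space of matrices $V$ with $V\sigma^{1/2}=\sigma^{1/2}V^*$. For $V\in\mathfrak K$, the map $A\mapsto V^*AV$ is KMS self-adjoint. Each $\cL\in QMS_{KMS}$ can be written as in \eqref{lind} with traceless $V_j\in\mathfrak K$. The resulting correspondence $\cL\mapsto\Psi$ is an additive bijection onto the CP maps with such Kraus operators, and the extremal generators correspond to a single Kraus operator.

The second is the theorem of M\"uller-Hermes and Reeb \cite{MR17} that the relative entropy $\tr[\rho(\log\rho-\log\sigma)]$ does not increase when a positive trace preserving map is applied to both $\rho$ and $\sigma$. Complete positivity is not required.

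\begin{proof}[Proof of Theorem~\ref{MainC}]
Write $\cL$ as in \eqref{lind}, choosing traceless $V_j\in\mathfrak K$ if $\cL\in QMS_{KMS}$. Apply Theorem~\ref{Core} with $L=1$ and $g_1=\sigma$. Define $\cL_z$ by \eqref{family}, and let $\tL=\cL_\e$. This generator has at most $CN/\e^2$ jump operators, and $\cL_z^\dagger(\sigma)=0$ for all $z$. By \eqref{diss},
\begin{equation}\label{L2}
\|e^{t\cL_z}A\|_\sigma\leq\|A\|_\sigma\qquad\text{for }|z|\leq1,\ t\geq0\ .
\end{equation}

\smallskip
\noindent{\it (1)} Fix $t\geq0$, $\rho\in\Dens$ and $A=A^*$ with $\|A\|\leq1$. Consider the entire function $F(z)=\tr[\rho\,e^{t\cL_z}A]$. By Lemma~\ref{disc}, $|F|\leq1$ on $[-1,1]$. Since $\|B\|_2\leq\|\sigma^{-1}\|^{1/2}\|B\|_\sigma$ for all $B$, \eqref{L2} gives $|F|\leq\|\sigma^{-1}\|^{1/2}$ on the unit disc. By Lemma~\ref{twoconst}, and since $\|\sigma^{-1}\|\geq2$,
$$|F(\e)-F(0)|\leq e\big(4+\tfrac32\log\|\sigma^{-1}\|\big)\e\leq20\,\e\log\|\sigma^{-1}\|\ .$$

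\smallskip
\noindent{\it (2)} The function $z\mapsto e^{t\cL_z}-e^{t\cL}$ vanishes at $0$. By \eqref{L2}, its operator norm for $\|\cdot\|_\sigma$ is at most $2$ on the unit disc. By the Schwarz Lemma, this norm is at most $2\e$ at $z=\e$. The map $e^{t\tL}-e^{t\cL}$ is Hermitian, so Lemma~\ref{interp} gives the same bound on each $\cH_m$.

By \eqref{L2} and Lemma~\ref{interp}, the maps $e^{t\cL_{\pm1}}$ are contractions on $\cH_m$, so that $\cE_{\cL_{\pm1},m}\geq0$. Since $\cL_{\pm1}=\cL\pm\e^{-1}(\tL-\cL)$, this is the second inequality.

\smallskip
\noindent{\it (3)} By Lemma~\ref{disc}, the maps $(e^{t\cL_{\pm1}})^\dagger$ are positive and trace preserving, and they fix $\sigma$. Differentiating the relative entropy at $t=0$ gives $\EP_{\cL_{\pm1}}(\rho)\geq0$. Since $\EP_\cL$ is linear in $\cL$, this is \eqref{epcomp}.

\smallskip
\noindent{\it (4)} The Kraus operators of $\Psi+\Theta$ are real linear combinations of the $V_j$, and hence are traceless elements of $\mathfrak K$. Therefore $\Theta$ is KMS self-adjoint, and $\tL\in QMS_{KMS}$. By the correspondence recalled above, $\tL$ is the sum of the extremal generators attached to its non-zero jump operators.
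\end{proof}

\section{Arbitrary generators and quantum operations}

In general there may be no invariant state in $\Dens_+$, or $\|\sigma^{-1}\|$ may be very large. We then use, at time $1/s$, a matrix $g$ that is nearly invariant on that time scale. The next lemma shows that $O(N)$ matrices generate such a $g$ for all scales. Roughly speaking, a new matrix is needed only when the evolution empties a further direction in $\C^N$, and a volume argument limits how often this can happen.

\begin{lm}\label{scales}
Let $\cL$ be a QMS generator and $0<s_0\leq s_1$. There are $g_1,\dots,g_L\geq0$, with $L\leq2+\min\{14N,\log_2(s_1/s_0)\}$, such that for each $s\in[s_0,s_1]$ some non-negative linear combination $g$ of them satisfies
\begin{equation}\label{adapted}
\cL^\dagger(g)\leq2sg-\one\qquad\text{and}\qquad\tr[g]\leq129N^6/s\ .
\end{equation}
\end{lm}

\begin{proof}
For $s>0$, the map $\cR_s:=s(s-\cL)^{-1}=\int_0^\infty se^{-st}e^{t\cL}\dd t$ is unital and CP. Put $p_s:=\cR_s^\dagger(\one)$. Then
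\begin{equation}\label{ps}
p_s\geq0\ ,\qquad\tr[p_s]=N\ ,\qquad-\cL^\dagger(p_s)=s(\one-p_s)\ .
\end{equation}
Let $\kappa=(128N^5)^{-1}$, and define for $\psi\in\C^N$
$$n_s(\psi)^2:=\|\cR_s(\pr\psi)\|+\kappa|\psi|^2\ .$$
Being a maximum of Hilbertian norms, $n_s$ is a norm. It depends continuously on $s$, and $\kappa|\psi|^2\leq n_s(\psi)^2\leq2|\psi|^2$. For $b\leq a$, the resolvent identity reads
$$\cR_b=\Big(\frac ba\,I+\Big(1-\frac ba\Big)\cR_b\Big)\cR_a\ .$$
The first factor on the right is unital and CP, so that $n_b\leq n_a$. The identity also shows that $\cR_b-\frac ba\cR_a$ is CP, so that $n_a^2\leq\frac ab\,n_b^2$.

Call an interval $[b,a]$ \emph{good} if $n_a\leq8N^2n_b$. Every interval with $a\leq2b$ is good. Hence $[s_0,s_1]$ can be cut into at most $1+\log_2(s_1/s_0)$ good intervals. We claim that it can also be cut into at most $14N$ good intervals.

Let $B_s\subset\R^{2N}$ be the unit ball of $n_s$, and suppose that $[b,a]$ is not good. There is then $\psi$ with $n_a(\psi)=1$ and $\pm8N^2\psi\in B_b$. Since $B_a\subset B_b$, convexity gives
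$$u\psi+\Big(1-\frac1{2N}\Big)B_a\subset B_b\qquad\text{for real }|u|\leq4N\ .$$
For even integers $u$, these are $4N+1$ disjoint sets, each of volume at least $\frac14\vol B_a$. Thus $\vol B_b\geq N\vol B_a$. On the other hand, $\log\vol B_s$ is continuous and monotone in $s$, and its total variation is at most $N\log(2/\kappa)\leq13N\log N$. We may therefore cut $[s_0,s_1]$ into at most $14N$ intervals on each of which it varies by less than $\log N$. These intervals are good, as claimed.

Choose the smaller of the two partitions, and let the $g_\ell$ be the matrices $p_s$ at its endpoints. Let $[b,a]$ be one of its intervals, and let $b\leq s\leq a$. For each $c>0$, the number $\langle\psi,p_c\psi\rangle=\tr[\cR_c(\pr\psi)]$ lies between $\|\cR_c(\pr\psi)\|$ and $N$ times this norm. Since $[b,a]$ is good, it follows that
$$p_a\leq64N^5(p_b+\kappa\one)=64N^5p_b+\tfrac12\one\ .$$
By \eqref{ps}, $(2s-\cL^\dagger)p_a\geq a(\one-p_a)$ and $(2s-\cL^\dagger)p_b\geq sp_b$. Hence
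$$g:=\frac2a\,p_a+\frac{128N^5}s\,p_b$$
satisfies $(2s-\cL^\dagger)g\geq2(\one-p_a)+128N^5p_b\geq\one$, and $s\tr[g]\leq2N+128N^6\leq129N^6$.
\end{proof}

In both of the following proofs we put
$$M:=100N^4\qquad\text{and}\qquad\eta:=\frac\e{e(4+3\log M)}\ ,$$
so that $\eta\leq\min\{\e,\frac12\}$ and $\eta^{-2}\leq C\e^{-2}\log^2N$.

\begin{proof}[Proof of Theorem~\ref{MainA}]
If $\gamma=0$ there are no jump operators, and we take $\tL=\cL$. Otherwise we may assume that $\gamma T\geq1$. Suppose first that $T<\infty$. Apply Lemma~\ref{scales} to $[s_0,s_1]=[1/T,\gamma]$, and then Theorem~\ref{Core} to $g_1,\dots,g_L$ with accuracy $\eta$. Let $\cL_z=\cL+(z/\eta)\Theta$ and $\tL=\cL+\Theta$. The number and form of the jump operators of $\tL$ are as asserted. Fix $\rho\in\Dens$ and $A=A^*$ with $\|A\|\leq1$.

Let $t\leq1/\gamma$. For self-adjoint $B$, condition {\it (ii)}, applied to the positive and negative parts of $B$, gives $\pm\Theta(B)\leq\eta\Psi(|B|)$. Hence $\|\Theta(B)\|\leq\eta\gamma\|B\|$. By Duhamel's formula, $\|e^{t\tL}A-e^{t\cL}A\|\leq\eta\gamma t\leq\e$.

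Now let $1/\gamma\leq t\leq T$, and take $g$ as in \eqref{adapted} with $s=1/t$. For $|z|\leq1$, put $A_u=e^{u\cL_z}A$. By \eqref{diss} and \eqref{adapted},
$$\frac{\rm d}{{\rm d}u}\Big(e^{-2su}\|A_u\|_g^2\Big)\leq-e^{-2su}\|A_u\|_2^2\ .$$
Since $\|A\|_g^2\leq\tr[g]$, integration gives
$$\int_0^{2t}\|A_u\|_2^2\dd u\leq129e^4N^6t\ .$$
The functions $u\mapsto\tr[\rho\,e^{u\cL_z}B]$, $B\in\MN$, form a space of dimension at most $N^2$ that is invariant under shifts. Since $|\tr[\rho A_u]|\leq\|A_u\|_2$, Lemma~\ref{nik} yields
$$|\tr[\rho A_t]|^2\leq129e^4N^8\leq M^2\ .$$
Thus the entire function $F(z)=\tr[\rho\,e^{t\cL_z}A]$ is bounded by $M$ on the unit disc. By Lemma~\ref{disc} it is bounded by $1$ on $[-1,1]$. Lemma~\ref{twoconst} gives $|F(\eta)-F(0)|\leq\e$. By \eqref{dist}, this proves the theorem for finite $T$.

As $T\to\infty$, the maps $\Psi+\Theta$ just constructed have at most $CN(\e^{-2}\log^2N+\sqrt N)$ Kraus operators. Each of these has norm at most $\sqrt\gamma$, because $(\Psi+\Theta)(\one)=\Psi(\one)$. Along a subsequence the Kraus operators converge, and the limiting generator serves for $T=\infty$.
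\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainB}]
As above, it suffices for the first assertion to consider $T<\infty$. Apply Lemma~\ref{scales} to the generator $\Phi-I$ and the interval $[1/T,1]$, and then Theorem~\ref{Core} to $\Psi=\Phi$ with accuracy $\eta$. Let $\Phi_z=\Phi+(z/\eta)\Theta$ and $\widetilde\Phi=\Phi+\Theta$.

Fix $\rho$ and $A$ as before. Let $1\leq n\leq T$, and take $g$ as in \eqref{adapted} with $s=1/n$. For $|z|\leq1$, put $A_u=\Phi_z^u(A)$. By \eqref{contr} and \eqref{adapted},
$$\|A_{u+1}\|_g^2\leq(1+2s)\|A_u\|_g^2-\|A_u\|_2^2\ .$$
Multiplying by $(1+2s)^{-u-1}$ and summing gives $\sum_{u=0}^{2n-1}\|A_u\|_2^2\leq129e^4N^6n$. By Lemma~\ref{nik}, the polynomial $F(z)=\tr[\rho\,\Phi_z^n(A)]$ is bounded by $M$ on the unit disc. It is bounded by $1$ on $[-1,1]$, where $\Phi_z$ is positive and unital. Lemma~\ref{twoconst} gives $|F(\eta)-F(0)|\leq\e$.

For the second assertion, apply Theorem~\ref{Core} with $L=1$, $g_1=\sigma$ and accuracy $\e/(20\log\|\sigma^{-1}\|)$ in place of $\eta$. By \eqref{contr}, $\Phi_z$ is then a contraction for $\|\cdot\|_\sigma$ when $|z|\leq1$. Hence $|F|\leq\|\sigma^{-1}\|^{1/2}$ on the unit disc for every $n$, and we conclude as in part {\it (1)} of Theorem~\ref{MainC}.
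\end{proof}

\section{Lower bounds}

We first observe that the entropy production determines the transition rates between orthogonal pure states.

\begin{lm}\label{rates}
Let $\cL$ and $\tL$ be QMS generators with jump operators $V_j$ and $\widetilde V_j$. If \eqref{epcomp} holds, then for all orthogonal unit vectors $\varphi,\psi$,
$$(1-\e)\sum_j|\langle\psi,V_j\varphi\rangle|^2\leq\sum_j|\langle\psi,\widetilde V_j\varphi\rangle|^2\leq(1+\e)\sum_j|\langle\psi,V_j\varphi\rangle|^2\ .$$
\end{lm}

\begin{proof}
Let $P$ be the projection onto $\{\varphi,\psi\}^\perp$, and let $\rho_u\in\Dens_+$ be proportional to $\pr\varphi+uP+e^{-1/u}\pr\psi$. As $u\downarrow0$, we have $\rho_u\to\pr\varphi$ and $u\log\rho_u\to-\pr\psi$. Hence
$$u\EP_\cL(\rho_u)\to\langle\psi,\cL^\dagger(\pr\varphi)\psi\rangle=\sum_j|\langle\psi,V_j\varphi\rangle|^2\ ,$$
and likewise for $\tL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lower}]
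{\it (1)} We may assume that $\e<1/12$. Regard $\Lambda=\cL^\dagger\otimes I_r$ and $\widetilde\Lambda=\tL^\dagger\otimes I_r$ as operators on the self-adjoint matrices with the trace norm. Then $\|\Lambda\|\leq2$, and $\|e^{t\widetilde\Lambda}-e^{t\Lambda}\|\leq\e$ for $t\leq\frac14$. Put $J=4\int_0^{1/4}e^{t\Lambda}\dd t$, and define $\widetilde J$ in the same way. We have $\|J-I\|\leq\frac14$ and $\|\widetilde J-J\|\leq\e$, so that $\|\widetilde J^{-1}\|\leq2$. From
$$(\widetilde\Lambda-\Lambda)\widetilde J=4(e^{\widetilde\Lambda/4}-e^{\Lambda/4})+\Lambda(J-\widetilde J)$$
we get $\|\widetilde\Lambda-\Lambda\|\leq12\e$.

Let $\varphi\in\C^N\otimes\C^r$ be a maximally entangled unit vector, and let $P=\one-\pr\varphi$. Then $P\Lambda(\pr\varphi)P=P/(rN)$, while $P\widetilde\Lambda(\pr\varphi)P$ has rank at most $k$. The trace norm of the difference is at least $(rN-1-k)/(rN)$, and it is at most $12\e$.

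\smallskip
\noindent{\it (2)} Let $\varphi$ and $\psi$ range over two orthogonal subspaces of dimension $n$, each identified with $\C^n$. There is a matrix $H\geq0$ on $\C^n\otimes\C^n$, of rank at most $k$, such that
$$\langle\overline\varphi\otimes\psi,H\,\overline\varphi\otimes\psi\rangle=N\sum_{j=1}^k|\langle\psi,\widetilde V_j\varphi\rangle|^2\ .$$
By Lemma~\ref{rates}, this lies in $[1-\e,1+\e]$ for all unit vectors $\varphi,\psi$. In particular $\tr[H]\geq n^2/2$.

Write $H-\one$ as an $n\times n$ array of blocks $B_{a,b}$. For each unit vector $\psi$, the self-adjoint matrix with entries $\langle\psi,B_{a,b}\psi\rangle$ has norm at most $\e$. Each block therefore has numerical radius at most $\e$, and norm at most $2\e$. This gives $\|H-\one\|_2^2\leq4\e^2n^3$. With $P$ the projection onto the range of $H$,
$$n^2/2-k\leq\tr[P(H-\one)]\leq2\e\sqrt{kn^3}\ .$$
If $k<n^2/4$, this forces $k\geq n/(64\e^2)$.
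\end{proof}

\begin{remark}\label{gnsrem}
GNS self-adjointness cannot be retained in Theorem~\ref{MainC}. Let $\sigma={\rm diag}(\lambda_1,\dots,\lambda_N)$ be such that the ratios $\lambda_a/\lambda_b$, $a\neq b$, are distinct. The generator $\cL(A)=\tr[\sigma A]\one-A$ is GNS self-adjoint. Let $\tL$ be a GNS self-adjoint QMS generator satisfying \eqref{epcomp}. It commutes with the modular operator \cite{A78}. For $a\neq b$ and $c\neq d$, it follows that
$$\sum_j\overline{(\widetilde V_j)_{a,b}}\,(\widetilde V_j)_{c,d}=\langle e_b,\tL(|e_a\rangle\langle e_c|)e_d\rangle$$
vanishes unless $(a,b)=(c,d)$. In that case it is positive, by Lemma~\ref{rates}. This Gram matrix thus has rank $N(N-1)$, and $\tL$ has at least $N(N-1)$ jump operators. So even for a GNS self-adjoint generator, one must in general pass to the larger cone $QMS_{KMS}$.
\end{remark}

\section{Appendix}

We prove here the two facts about functions of one variable that were used above. The first is a consequence of the classical two constants theorem.

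\begin{lm}\label{twoconst}
Let $F$ be entire, with $|F|\leq1$ on $[-1,1]$ and $|F|\leq M$ on the unit disc, where $M\geq1$. Then $|F(x)-F(0)|\leq e(4+3\log M)\,x$ for $0\leq x\leq\frac12$.
\end{lm}

\begin{proof}
The function $h(z)=\frac2\pi\arg\frac{1+z}{1-z}$ is bounded and harmonic on the upper half of the unit disc. Its boundary values are $0$ on the diameter and $1$ on the arc. By the maximum principle, $\log|F|\leq h\log M$ there. For $|z|\leq\frac34$,
$$h(z)\leq\frac2\pi\,\frac{2\operatorname{Im}z}{1-|z|^2}\leq3\operatorname{Im}z\ .$$
The lower half is treated in the same way, so that $|F(z)|\leq M^{3|\operatorname{Im}z|}$ for $|z|\leq\frac34$. Cauchy's estimate on circles of radius $(4+3\log M)^{-1}$ now gives $|F'|\leq e(4+3\log M)$ on $[0,\frac12]$.
\end{proof}

The second is a Nikolskii inequality for shift invariant spaces, as in \cite{BE06}. Let $\mathbb I$ be either $[0,\infty)$ with Lebesgue measure $\mu$, or the non-negative integers with counting measure $\mu$.

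\begin{lm}\label{nik}
Let $\mathcal F$ be a space of continuous functions on $\mathbb I$, of dimension at most $q$, such that $f(\cdot+v)\in\mathcal F$ whenever $f\in\mathcal F$ and $v\in\mathbb I$. Then for $f\in\mathcal F$ and $0<t\in\mathbb I$,
$$|f(t)|^2\leq\frac qt\int_{[0,2t)}|f|^2\dd\mu\ .$$
\end{lm}

\begin{proof}
Let $\{f_a\}$ be an orthonormal basis, in $L^2([0,t),\mu)$, of the restrictions of $\mathcal F$ to $[0,t)$. The integral of $\sum_a|f_a|^2$ is at most $q$, so there is $u\in[0,t)\cap\mathbb I$ with $\sum_a|f_a(u)|^2\leq q/t$. By the Cauchy-Schwarz inequality,
$$|h(u)|^2\leq\frac qt\int_{[0,t)}|h|^2\dd\mu\qquad\text{for all }h\in\mathcal F\ .$$
Apply this to $h=f(\cdot+t-u)$.
\end{proof}

\end{document}
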